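\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\SU}{\mathcal{SU}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\hM}{\widehat{\mathfrak M}}
\newcommand{\hN}{\widehat{\mathcal N}}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fF}{\mathfrak F}
\newcommand{\sm}{\setminus}
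\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}

\title{The Range of Purity for Moduli Spaces of Stable Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{s:intro}

Schemes and stacks are complex, and homology and cohomology have rational
coefficients. Let $X$ be a smooth projective curve of genus $g\ge2$, let $J$
be its Jacobian, and let $P^k(J)\subset H^k(J)$ be the primitive cohomology.
We write $\SU_X(n,L)$ for the moduli space of semistable bundles of rank $n$
and determinant $L$ on $X$, and $\SU^s_X(n,L)$ for its stable locus.

If $n$ and $\deg L$ have a common factor, the stable locus is not compact,
and its cohomology need not be pure. Arapura and Sastry \cite{AS} proved that
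for $n\ge4$ and
$$
i<2(n-1)g-(n-1)(n^2+3n+1)-7
$$
the mixed Hodge structure $H^i(\SU_X^s(n,L))$ is pure for every $L$, and is
independent of $L$. We find the best possible range for each of these two
assertions, for all $n\ge4$ and $g\ge2$. The two ranges turn out to be
different. Put
$$
\imath(n,g)=(4n-5)(g-1)-2 .
$$

\begin{thm}\label{thm:main1}
Let $n\ge4$ and $g\ge2$. For every line bundle $L$ and every $i<\imath(n,g)$,
the group $H^i(\SU^s_X(n,L))$ is spanned by polynomials in the Atiyah--Bott
classes. In particular it is pure of weight $i$.
\end{thm}

There is no pair $(n,g)$ for which this bound can be raised.

\begin{thm}\label{thm:main2}
Let $n\ge3$ and $g\ge2$, and suppose that $n$ divides $\deg L$. Then
$H^i(\SU^s_X(n,L))$ is not pure for any $i$ with
$$
\imath(n,g)\le i\le(8n-12)(g-1)-6 .
$$
For $i=\imath(n,g)$, its graded piece of weight $i+1$ contains a Tate twist
of $P^g(J)$.
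\end{thm}

\begin{cor}\label{cor:main}
Let $n\ge4$ and $g\ge2$.
\begin{enumerate}
\item[(a)] For $i<\imath(n,g)$, the Hodge structure $H^i(\SU^s_X(n,L))$ is a
sum of Tate twists of direct summands of tensor powers of $H^1(X)$.
\item[(b)] The first degree in which $H^i(\SU^s_X(n,L))$ depends on $L$ is
$i=2(n-1)(g-1)$. In that degree the Betti number is smaller by $2$ when $n$
divides $\deg L$ than when it does not.
\end{enumerate}
\end{cor}

The best earlier range that we know of is due to Dhillon \cite{Dh}, who
computed the Hodge numbers for $i<2(n-1)(g-1)$ by comparison with the stack of
all bundles. (He lets the determinant vary, which makes little difference.)
His bound is twice the codimension of the non-stable locus in degree zero.
Thus his range is the right one for independence of $L$, whereas purity lasts
almost twice as long. Kirwan \cite{K2} has studied Gysin sequences for
strictly semistable strata in general, and observes that restriction to the
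stable locus need not be surjective. Our theorems locate the first such
failure for bundles of degree zero. We do not determine the first impure
degree for an individual $L$ with $1<\gcd(n,\deg L)<n$. Also, like
\cite{AS}, we need $n\ge4$ for purity.

The proof of Theorem \ref{thm:main1} extends a class across the strictly
semistable strata of the moduli stack. For most strata we use the Euler class
criterion of Atiyah and Bott \cite{AB}. For the remaining one we cut by
general hyperplanes, as in \cite{AS}, and combine hard Lefschetz with the
classical theory of semi-invariants of binary forms. The classes in Theorem
\ref{thm:main2} are syzygies between the analogues, on the stable locus, of
the Mumford relations \cite{AB,K1} and Earl's dual Mumford relations \cite{E}.
The computation with formal roots that produces them is in the style of
\cite{K1,E}.

\section{The Main Ideas}\label{s:ideas}

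Fix $n$ and a line bundle $L$ of degree $d$. We assume $n\ge4$, except in
\ref{ss:stack} and \ref{ss:impure}. Put
$$
\cS=\SU_X(n,L),\qquad r=n-1,\qquad c=r(g-1),\qquad
\imath=\imath(n,g)=4c-g-1 .
$$
If $n$ divides $d$, we twist so that $L=\cO_X$. Subobjects and quotients of a
semistable bundle are understood to have the same slope as the bundle. The
main theorems are assembled in \S\ref{s:main}, along the following lines.

\begin{step}
The cohomology of the stack $\fM$ of semistable bundles is generated by the
Atiyah--Bott classes. So we must extend every class in $H^i(\cS^s)$,
$i<\imath$, to $\fM$. We do so along a chain of open substacks
\begin{equation}\label{eq:chain}
\cS^s\subset\fU\subset\hM\subset\fM^\circ\subset\fM .
\end{equation}
Here $\fM^\circ$ omits a locus of large codimension (\S\ref{s:codim}). Inside
it, $\hM$ consists of the bundles with no quotient of rank one, and $\fU$ of
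those with no Jordan--H\"older factor of rank one.

\begin{case}
If $n$ does not divide $d$, then $\fU=\fM^\circ$. The Euler classes of the
strata of $\fU\sm\cS^s$ act injectively in low degrees (\S\ref{s:euler}), and
this is all that is needed.
\end{case}

\begin{case}
If $L=\cO_X$, Euler classes deal with every inclusion in \eqref{eq:chain}
except $\fU\subset\hM$. The obstruction there is a class $\phi$ on a
$\bP^{c-1}$-bundle, whose base is essentially a small resolution of
$J\times\SU_X(r,\cO_X)$. In \S\ref{s:line} we show that, on a linear section,
$\phi$ is orthogonal to all classes coming from $\fM$. In \S\ref{s:lead} we
construct classes on $\fM$ with a prescribed leading coefficient in the fibre
direction. Hard Lefschetz then forces $\phi=0$ (\ref{ss:lefschetz}).
\end{case}
\end{step}

\begin{step}
When $L=\cO_X$, the locus $\fM\sm\cS^s$ has two components of codimension $c$.
In \ref{ss:impure} we write down nonzero classes supported on these components
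whose images in $H^*(\fM)$ cancel. They give the classes of Theorem
\ref{thm:main2}.
\end{step}

\section{Codimension Estimates}\label{s:codim}

\subsection{The moduli stack}\label{ss:stack}
Write $\cS$ as the good quotient of a smooth subscheme $R$ of a Quot scheme by
a projective linear group $\Gamma$. Let $\fM=[R/\Gamma]$, with its map
$q\colon\fM\to\cS$. The stabilizer of a bundle $F$ is $\Aut(F)/\C^*$, so
$\cS^s$ is open in $\fM$. The cohomology of a quotient stack is equivariant
cohomology, and it carries a mixed Hodge structure \cite{De}. Universal
bundles exist on finite gerbes over our spaces. Such gerbes do not change
rational cohomology, and we pass to them freely. We use four standard facts,
valid in every rank.

\smallskip
(A) Removing a closed subset of codimension $k$ from a smooth stack does not
change $H^j$ for $j\le2k-2$.

\smallskip
(B) Let $e_1,\dots,e_{2g}$ be a basis of $H^1(X)$ and $\omega$ the class of a
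point. For a family $F$ of bundles on $X$, write
\begin{equation}\label{eq:chern}
c_k(F)=a_k+\sum_jb_k^j\otimes e_j+f_k\otimes\omega .
\end{equation}
The \emph{Atiyah--Bott classes} are the $a_k,b_k^j,f_k$, $2\le k\le n$, of the
universal bundle. They freely generate the cohomology ring $\bF_n$ of the
stack of all bundles with determinant $L$, and $\bF_n\to H^*(\fM)$ is
surjective \cite{AB}. The $a_k$ and $f_k$ are Hodge classes, and the $b_k^j$
span a copy of $H^1(X)(1-k)$. So $\bF_n$ is pure and independent of $L$. For
$L=\cO_X$, the class $f_2$ is that of the ample theta bundle on $\cS$
\cite{DN}.

Bundles having a subsheaf of rank $k$ and degree $d'\ge kd/n$ have codimension
at least $k(n-k)(g-1)+nd'-kd$. Hence $\bF_n^i=H^i(\cS^s)$ for $i\le2c-2$, and
for $i\le2c$ if $n\nmid d$. Likewise $\bF^i_n=H^i(\fM)$ for $i\le2c$.

\smallskip
(C) Consider semistable bundles with a filtration whose graded pieces
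$E_1,\dots,E_j$ have slope $d/n$ and ranks $n_1,\dots,n_j$. Put
$\sigma=\sum_{s<t}n_sn_t$. The stack of these is proper over $\fM$, is smooth
over the stack of the $E_s$, and has dimension $\dim\fM-\sigma(g-1)$. Its
image in $\cS$ has codimension $2\sigma(g-1)-j+1$. If $j=2$, then wherever
$\Hom(E_1,E_2)=0$ the map to $\fM$ is unramified, with normal bundle
$\Ext^1(E_1,E_2)$. The direct sums $E_1\oplus E_2$ of non-isomorphic stable
bundles have codimension $2\sigma(g-1)$ in $\fM$.

\smallskip
(D) By Luna's slice theorem, \'etale locally near a polystable $F$ the map $q$
is the map from the stack quotient to the affine quotient of
$H^1(\mathcal End_0F)$ by $\Aut(F)/\C^*$; see \cite{La}.

\subsection{Negligible loci}
Call a subset of $\fM$ \emph{negligible} if its codimension is at least $2c$.
Since $\imath\le4c-3$, closed negligible sets do not affect cohomology in
degrees at most $\imath$.

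Let $\cS^\circ\subset\cS$ consist of the polystable bundles whose stable
summands are pairwise non-isomorphic, and either number at most two or have
ranks $(1,1,n-2)$. Put $\fM^\circ=q^{-1}(\cS^\circ)$.

\begin{lem}\label{lem:codim}
The set $\cS\sm\cS^\circ$ is closed, of codimension at least
$\min(4c-3,\,4c-g)$. Its preimage in $\fM$ is negligible.
\end{lem}

\begin{proof}
It is the union of the closures of the following loci, to which we apply (C).
\begin{itemize}
\item Three summands, of ranks other than $(1,1,n-2)$. Then $n\ge5$ and
$\sigma\ge3n-7\ge2r$.
\item Four summands. Then $\sigma\ge3n-6\ge2r$.
\item Ranks $(1,1,n-2)$, with the two line bundles isomorphic. Here
$\sigma=2r-1$, and the isomorphism imposes $g$ conditions. The codimension is
$4c-g$ in $\cS$ and at least $2c+1$ in $\fM$.
\item Two isomorphic summands of rank $k=n/2$. Here $\sigma=k^2$, and the
isomorphism imposes $k^2(g-1)+1$ conditions. The codimension is
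$3k^2(g-1)\ge4c$ in $\cS$ and exceeds $2k^2(g-1)\ge2c$ in $\fM$.\qedhere
\end{itemize}
\end{proof}

\section{Euler Classes}\label{s:euler}

Let $T$ be a smooth closed substack of codimension $k$ in a smooth stack $V$.
By the Gysin sequence, $H^i(V)\to H^i(V\sm T)$ is surjective if the Euler
class of the normal bundle acts injectively on $H^{i+1-2k}(T)$. In this
section we apply this criterion.

\subsection{Extensions of two stable bundles}
Let $\eta$ have degree $2$. A \emph{string} is a nonzero cyclic graded
$\Q[\eta]$-module of finite length, living in nonnegative degrees. Its
\emph{centre} is the mean of its lowest and highest degrees. By the
Clebsch--Gordan rule, a tensor product of strings is a direct sum of strings,
and the centres add. The next lemma is the classical normality of the Pad\'e
approximants of the exponential.

\begin{lem}\label{lem:pade}
Let $\phi$ be an element of a string with centre greater than $\delta$.
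Suppose that $\phi$ has no component of degree greater than $\delta$, and that
$e^\eta\phi$ has no component in degrees $\delta+1,\dots,2\delta+2$. Then
$\phi=0$.
\end{lem}

\begin{proof}
Let the string be $\Q[\eta]/(\eta^{l+1})$, generated in degree $e\le\delta$,
and put $m=\lfloor(\delta-e)/2\rfloor$. The centre is $e+l$, so $2m+1\le l$.
Thus $\phi$ is a polynomial of degree at most $m$, and $e^\eta\phi$ is
congruent to another such polynomial modulo $\eta^{2m+2}$. Differentiating
$m+1$ times shows that $\eta^{m+1}$ divides $(1+d/d\eta)^{m+1}\phi$. Hence
$\phi=0$.
\end{proof}

Let $\bP_{k,l}$ be the variety of non-split extensions
$0\to E_1\to F\to E_2\to0$ with $\det F$ fixed, where $E_1$ and $E_2$ are
non-isomorphic stable bundles of the same slope and of ranks $k$ and $l$. By
(C), it is smooth and locally closed, of codimension $kl(g-1)$, in the stack
of semistable bundles of rank $k+l$.

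\begin{prop}\label{prop:euler}
The Euler class of the normal bundle acts injectively on $H^\delta(\bP_{k,l})$
in the following cases:
\begin{enumerate}
\item[(a)] $k,l\ge2$ and $\delta\le3g-5$;
\item[(b)] $k=l=1$ and $\delta\le g-2$.
\end{enumerate}
\end{prop}

\begin{proof}
For suitable $L_1,L_2$, the variety of pairs of stable bundles $(E_1,E_2)$ has
the finite \'etale cover
\begin{equation}\label{eq:cover}
C=J\times\SU^s_X(k,L_1)\times\SU^s_X(l,L_2),\qquad
E_1=G_1\otimes M^l,\quad E_2=G_2\otimes M^{-k}.
\end{equation}
It suffices to work on this cover. The locus $E_1\cong E_2$ has codimension at
least $4g-3$ in case (a), and $g$ in case (b). So its complement $C^\circ$ has
the same cohomology as $C$ in degrees at most $2\delta+2$.

Put $V=-\RHom(E_1,E_2)$ and $W=-\RHom(E_2,E_1)$. On $C^\circ$ these are vector
bundles, our variety is the bundle of lines $\bP(W)$, and its normal bundle is
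$V\otimes\cO(-1)$. Let $z=c_1(\cO(1))$, and write
$c_z(W)=\sum c_j(W)z^{kl(g-1)-j}$. A class of degree $\delta$ killed by the
Euler class is represented by $\phi\in H^*(C^\circ)[z]$ with
$\phi\,c_z(V^*)=\phi'c_z(W)$, where $\phi$ and $\phi'$ are homogeneous of
degree $\delta$. Set $z=1$, and regard $\phi$ as an element of
$H^{\le\delta}(C)$. Then $c(V^*-W)\,\phi$ has no component in degrees
$\delta+1,\dots,2\delta+2$.

Consider case (a). Let $\alpha_1,\alpha_2$ be the classes $f_2$ of $G_1,G_2$,
and let $\theta\in H^2(J)$ be the theta class. By Grothendieck--Riemann--Roch,
modulo the other Atiyah--Bott classes of $G_1$ and $G_2$,
$$
\ch V\equiv\ch W\equiv kl(g-1)+l\alpha_1+k\alpha_2+kl(k+l)^2\theta .
$$
Therefore $c(V^*-W)\equiv e^\eta$, where
$\eta=-2(l\alpha_1+k\alpha_2+kl(k+l)^2\theta)$.

The $\bF_k$-module $H^*(\SU^s_X(k,L_1))$ has a finite graded filtration whose
quotients are strings for $\alpha_1$ with centre at least $g-2$, killed by the
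other generators. Indeed, the part of degree greater than $2g-4$ is filtered
by one-dimensional modules. By (B), the quotient by this part is
$\bF_k/\bF_k^{>2g-4}$. The latter is filtered by strings indexed by the
monomials in the other generators. The string of $1$ runs from degree $0$ to
degree $2g-4$, and the others run from a positive degree to at least $2g-5$.
The same holds for the factor of rank $l$. Finally $H^*(J)$ is a sum of
strings for $\theta$ with centre $g$.

So $H^*(C)$ has a finite graded filtration, preserved by $c(V^*-W)$, whose
quotients are strings for $\eta$ with centre at least $3g-4>\delta$. On these
quotients $c(V^*-W)$ acts as $e^\eta$. Applying Lemma \ref{lem:pade} to each
in turn gives $\phi=0$. Case (b) is the same, with only the factor $H^*(J)$
present.
\end{proof}

\begin{cor}\label{cor:first}
For $i<\imath$, the map $H^i(\fU)\to H^i(\cS^s)$ is surjective.
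\end{cor}

\begin{proof}
By (C), the decomposable bundles form a closed negligible subset of $\fU$.
Once it is removed, the complement of $\cS^s$ is a disjoint union of closed
subvarieties $\bP_{k,n-k}$ with $2\le k\le n-2$. Proposition
\ref{prop:euler}(a) applies, since
$$
i+1-2k(n-k)(g-1)\le\imath-4(n-2)(g-1)=3g-5 .\qedhere
$$
\end{proof}

\subsection{Bundles with a quotient of rank one}

\begin{prop}\label{prop:quot}
For $L=\cO_X$ and $i<\imath$, the map $H^i(\fM)\to H^i(\hM)$ is surjective.
\end{prop}

\begin{proof}
By Lemma \ref{lem:codim} we may replace $\fM$ by $\fM^\circ$. We remove
$\fM^\circ\sm\hM$ in two stages.

First remove the closed set of extensions $0\to G\to F\to E\to0$ with $E$
strictly semistable of rank $2$. Here $G$ is stable of rank $n-2$, and is
determined by $F$. The part where $E$ splits is closed and negligible. The
rest is smooth of codimension $2c-g+1$, and is a vector bundle over the stack
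of pairs $(G,E)$. Using a cover like \eqref{eq:cover}, we embed its cohomology
in
$$
H^*(J\times\SU^s_X(n-2,\cO_X))\otimes H^*(\bP_{1,1})[z],
$$
where $z$ comes from the group $\C^*$ scaling $E$ relative to $G$. The Euler
class is the product of those of $\Ext^1(G,E)$ and of the normal bundle of
$\bP_{1,1}$. The first factor is a polynomial in $z$ with invertible leading
coefficient, so it is not a zero divisor. The second acts injectively in
degrees at most $g-2$, by Proposition \ref{prop:euler}(b). This suffices,
because $i+1-2(2c-g+1)\le g-3$.

What remains to be removed is the smooth closed substack of extensions
$0\to G\to F\to M\to0$, where $M$ has rank one and $G$ has no quotient of rank
one. It is a vector bundle over the stack of pairs $(G,M)$. The Euler class of
its normal bundle $\Ext^1(G,M)$ is again not a zero divisor.
\end{proof}

\section{Line Subbundles When $\deg L=0$}\label{s:line}

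In this section $L=\cO_X$. We study the closed substack $\fZ=\hM\sm\fU$ of
$\hM$.

\subsection{A small resolution}
Let $\cN=\SU_X(r,\cO_X)$, of dimension $\nu=(r^2-1)(g-1)$. Let
$\cN^\circ\subset\cN$ be the open set of bundles which are stable, or have two
stable summands of ranks $1$ and $r-1$. These two ranks differ, since
$r\ge3$. Let $\hN$ be the open substack of the semistable bundles over
$\cN^\circ$ which have no quotient of rank one. Such bundles are simple, so
$\hN$ is a smooth algebraic space.

\begin{lem}\label{lem:small}
The map $\hN\to\cN^\circ$ is a proper small resolution. For $e\le2c-3$ we have
$H^e(\hN)=IH^e(\cN)$, and $\bF_r^e\to H^e(\hN)$ is surjective.
\end{lem}

\begin{proof}
By (D), up to a smooth factor the map is \'etale locally
$$
((V\sm0)\times W)/\C^*\longrightarrow(V\times W)/\!/\C^*,
$$
where $V$ and $W$ have dimension $s=(r-1)(g-1)$ and weights $1$ and $-1$. This
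map is proper. Its only nontrivial fibre is $\bP^{s-1}$, over a point of
codimension $2s-1$, so it is small. Hence $H^*(\hN)=IH^*(\cN^\circ)$
\cite{GM}.

The set $\cN\sm\cN^\circ$ is a union of loci as in (C) with $j\le3$ and
$\sigma\ge r$. So it has codimension at least $2c-2$, and removing it does not
change $IH^e$ for $e<2c-2$. Its preimage in the stack has codimension at least
$c$, so (A) applies. Finally, the bundles with a quotient of rank one are
removed as in the last paragraph of the proof of Proposition \ref{prop:quot}.
\end{proof}

\subsection{The projective bundle}
To $(M,G)\in J\times\hN$ attach the bundles $M^r$ and $E=G\otimes M^{-1}$. Let
$B\subset J\times\hN$ be the open set where $M^r$ is not a Jordan--H\"older
factor of $E$. Its complement has codimension $(r-1)(g-1)+g=c+1$. Therefore
\begin{equation}\label{eq:IH}
H^e(B)=IH^e(J\times\cN)\qquad(e\le2c-3).
\end{equation}
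Since $\Hom(E,M^r)=0$, the spaces $\Ext^1(E,M^r)$ form a bundle of rank $c$.
Let $\bP\to B$ be its bundle of lines, and let $z=c_1(\cO(1))$. The universal
extension is
\begin{equation}\label{eq:univ}
0\to M^r\otimes\cO(1)\to F\to E\to0 .
\end{equation}

An extension of $E$ by a line bundle has no quotient of rank one if and only
if it is non-split and $E$ has no such quotient. Every bundle in $\fZ$ has a
subobject of rank one. So, up to a finite \'etale cover, $\bP$ is the space of
bundles in $\hM$ with a chosen subobject of rank one, and \eqref{eq:univ}
defines a finite map $\pi\colon\bP\to\hM$ with image $\fZ$. A bundle in $\fZ$
has a unique stable quotient, which occurs once as a Jordan--H\"older factor.
Such a bundle is therefore simple.

\begin{lem}\label{lem:onto}
The map $\pi_*\colon H^{w-2c}(\bP)\to H^w_{\fZ}(\hM)$ is surjective for
$w\le\imath$.
\end{lem}

\begin{proof}
The bundles in $\fZ$ with two subobjects of rank one form a closed negligible
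set, whose preimage in $\bP$ has codimension at least $c$. Removing these sets
changes neither group. Afterwards $\fZ$ is smooth of codimension $c$ by (C),
and $\bP\to\fZ$ is finite \'etale.
\end{proof}

\subsection{A residue identity}\label{ss:residue}
Embed $\cS$ by a power of the theta bundle. Let $y$ be whichever of
$\imath-1$ and $\imath$ is even, and let $Y\subset\cS$ be a general linear
section of dimension $y$. We denote preimages of $Y$ by a subscript $Y$. By
Bertini's theorem $Y$ is normal and irreducible, and its preimages in the
smooth stacks considered here are smooth of the expected dimension.

We have $y\le4c-4$ and $y<4c-g$, so $Y\subset\cS^\circ$ by Lemma
\ref{lem:codim}. It follows from Lemma \ref{lem:small} that $B_Y$ and $\bP_Y$
are compact. The number
$$
\epsilon=\dim B_Y=y-2c+1
$$
is odd, and $\epsilon\ge2c-g-1$.

\begin{prop}\label{prop:residue}
Let $u\in H^i(\fU)$ have boundary $\pi_*\phi\in H^{i+1}_{\fZ}(\hM)$. Then
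$$
\int_{\bP_Y}\phi\cdot\pi^*\gamma=0\qquad\text{for all }\gamma\in H^*(\fM).
$$
\end{prop}

\begin{proof}
The space $\fZ_Y$ is compact and separated, being the image of $\bP_Y$ under a
finite map. Restriction to $Y$, the boundary map and the degree give a
functional
$$
\lambda\colon H^{2y-1}(\fU)\to H^{2y}_{\fZ_Y}(\hM_Y)=H_0(\fZ_Y)\to\Q .
$$
The integral is $\lambda(u\gamma)$, so it suffices to prove that $\lambda=0$.
Let $u'\in H^{2y-1}(\fU)$.

\smallskip
\emph{Decomposition of $u'$.}
For $2\le k\le n/2$ put $\kappa=k(n-k)(g-1)$. Let $B_k$ be the variety of
pairs $(E_1,E_2)$ of non-isomorphic stable bundles of degree $0$ and ranks
$k,n-k$, with $\det(E_1\oplus E_2)$ trivial. Let $\fL_k\to B_k$ be the
corresponding $\C^*$-gerbe, which maps to $\fU$ by direct sum. Its cohomology
is a polynomial ring $H^*(B_k)[t]$. All extensions of $E_2$ by $E_1$ form a
vector bundle over $\fL_k$, with a finite map $\pi_k$ to $\fU$.

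For $v\in H^*(\fL_k)$, the class $\pi_{k*}v$ restricts to zero on the other
$\fL_j$. On $\fL_k$ it restricts to $v\chi$, where $\chi$ is the Euler class
of $\Ext^1(E_1,E_2)$; if $2k=n$, one must add the transform of $v\chi$ under
the interchange of $E_1$ and $E_2$. The class $\chi$ has degree $\kappa$ in
$t$, with invertible leading coefficient. Divide $u'|_{\fL_k}$ by $\chi$. The
coefficients of the remainder have degree at least $2y-2\kappa+1$, so they
vanish on $B_{k,Y}$, which has dimension $y-2\kappa+1$. Let $v_k$ be the
quotient, halved if $2k=n$. Then
$$
u''=u'-\sum_k\pi_{k*}v_k
$$
vanishes on every $\fL_{k,Y}$.

\smallskip
\emph{The class $u''$.}
Let $\Sigma\subset Y$ be the locus of polystable bundles with a summand of
rank one, so that $\fU_Y=q^{-1}(Y\sm\Sigma)$. By the slice theorem, the stalk
of $Rq_*\Q$ at a polystable bundle is the cohomology of the classifying space
of its stabilizer. So over the non-stable part of $Y\sm\Sigma$ this complex
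computes the cohomology of the polystable locus, where $u''$ vanishes. Over
the stable part the complex is $\Q$. Hence $u''|_{\fU_Y}$ comes from the
extension by zero of that constant sheaf, and in particular equals
$q^*\bar u$ for some $\bar u\in H^{2y-1}(Y\sm\Sigma)$.

By Bertini's theorem $\Sigma$ is connected. An open regular neighbourhood $T$
of $\Sigma$ is a connected normal analytic space, so
$H^{2y}_\Sigma(Y)=H^{2y}_c(T)=\Q$ injects into $H^{2y}(Y)$. Thus $\bar u$
extends to $Y$, and $\lambda(u'')=0$.

\smallskip
\emph{The classes $\pi_{k*}v_k$.}
For $k\ge3$ the image of $\pi_k$ is closed in $\hM$ and misses $\fZ$, so
$\lambda(\pi_{k*}v_k)=0$.

For $k=2$, let $\overline\bP$ be the space of non-split extensions
$0\to E_1\to F\to E_2\to0$ with $F\in\hM_Y$ and $E_1$ semistable of rank $2$.
It is proper over a neighbourhood of $\fZ_Y$, and its part over $\fU$ is
$(\bP_{2,n-2})_Y$. On that part $v_2$ is Poincar\'e dual to a Borel--Moore
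$1$-cycle. The number $\lambda(\pi_{2*}v_2)$ is the degree of the boundary of
this cycle in $\overline\bP$.

Let $\overline B\supset B_{2,Y}$ be the variety of pairs $(E_1,E_2)$ over $Y$
with $E_1$ polystable and $E_2$ stable. We claim that
$\overline\bP\to\overline B$ is proper. An extension over $Y$ lies in
$\overline\bP$ exactly when $E_2$ is stable and the extension class has
nonzero image in $\Ext^1(E_2,Q)$ for every nonzero quotient $Q$ of $E_1$. In
the local model (D), extensions are representations of a quiver with a line at
each vertex, and with no arrows from the other vertices to the vertex $E_2$.
The condition says that the vertex $E_2$ generates the representation. This is
stability for a character of the torus \cite{Ki}, and the resulting quotient
is projective over the affine quotient. The claim follows. We may therefore
push the $1$-cycle down to $B_{2,Y}$ and take its boundary in $\overline B$.

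If $n\ge5$, then $E_2$ is automatically stable when
$E_1\oplus E_2\in\cS^\circ$. So $\overline B$ is compact, and a boundary in it
has degree zero.

Let $n=4$. Put $\cR=\SU_X(2,\cO_X)$ and $\cK=\cR\sm\cR^s$, so that
$\dim\cK=g$. The codimension of $Y$ is $m=15(g-1)-y\ge3g+1$. Since $v_2$ is
defined before cutting, our $1$-cycle is the linear section of a Borel--Moore
class of dimension $2m+1$ on $B_2$. Pull this class back to the cover
\eqref{eq:cover}. It extends to $J\times\cR^s\times\cR^s$, as the locus
$E_1\cong E_2$ has dimension $3g-3$. Its boundary in $J\times\cK\times\cR^s$
extends to a class
$$
\beta\in H_{2m}(J\times\cK\times\cR),
$$
because $\dim(J\times\cK\times\cK)=3g<m$. Up to the degree of the cover, the
number we want is the value on $\beta$ of the $m$th power of the hyperplane
class. The image of $\beta$ in $H_{2m}(J\times\cR\times\cR)$ restricts to a
boundary on $J\times\cR\times\cR^s$, so it also comes from
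$J\times\cR\times\cK$. By the K\"unneth formula it then comes from
$H_{2m}(J\times\cK\times\cK)=0$. So the number is zero.
\end{proof}

\section{Leading Coefficients}\label{s:lead}

This section is pure algebra. It describes which leading coefficients in $z$
occur when classes on $\fM$ are evaluated on the extension \eqref{eq:univ}.

\subsection{Semi-invariants}
Let $A$ be the free graded commutative algebra on $a_1,\dots,a_n$ and
$b_k^j,f_k$ $(2\le k\le n)$. Let $A'$ be the free graded commutative algebra
on $a'_k,{b'}^{j}_k$ $(1\le k\le r)$ and $f'_k$ $(2\le k\le r)$. Define $c_k$
and $c'_k$ by \eqref{eq:chern}, with missing generators equal to zero and
$c_0=c'_0=1$. Put $\psi=-\sum_j{b'}^j_1\otimes e_j$. The Whitney formula
$$
\rho(c_k)=(z+\psi)c'_{k-1}+c'_k
$$
defines a homomorphism $\rho\colon A\to A'[z]$. In particular
$\rho(f_2)=f_2'+\tau$, where $\tau$ is the nondegenerate $2$-form in the
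${b'}^j_1$ given by $\tau\otimes\omega=-\psi^2$.

Twisting a family by a line bundle on its base gives the derivations
$$
Dc_k=(n-k+1)c_{k-1},\qquad D'c'_k=(r-k+1)c'_{k-1},
$$
and $\rho D=(D'+\partial/\partial z)\rho$. Since $D$ is locally nilpotent and
$Da_1=n$, we have $\ker D\cong A/(a_1)=\bF_n$. Likewise
$\ker D'\cong A'/(a'_1)$. The value of an element of $\ker D$ on a family is
unchanged by twisting, so it is pulled back from $\fM$.

Let $A_{\le p}$ be the span of the monomials having at most $p$ factors other
than $f_2$. It is stable under $D$. For $\gamma\in A_{\le p}$, the polynomial
$\rho(\gamma)$ has degree at most $p$ in $z$. Let $\ell_p(\gamma)$ be its
coefficient of $z^p$, and put
$$
U_p=\ell_p(A_{\le p}\cap\ker D)\subset\ker D' .
$$

\begin{prop}\label{prop:lead}
Let $\xi\in\ker D'$ have degree $e$, and let $2p\ge e+g-1$.
\begin{enumerate}
\item[(a)] We have $\xi=\xi_1+\xi_2$, where $\xi_1\in U_p$, and
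$\xi_2\in U_{p-1}$ is a polynomial in the $a'_k$.
\item[(b)] If $\xi$ lies in the ideal generated by the ${b'}^j_k$ and the
$f'_k$, then $\xi\in U_p$.
\end{enumerate}
\end{prop}

\subsection{Proof of the proposition}
Let $V_m$ be the irreducible $\mathfrak{sl}_2$-module of highest weight $m$.
In a finite dimensional $\mathfrak{sl}_2$-module, the image of the raising
operator contains all vectors of positive weight, and in weight zero it is
complementary to the invariants. We will identify $D$ with a raising operator.
Symmetric powers are taken in the graded sense.

Let $\bar A=\bigoplus\bar A_p$, where $\bar A_p=A_{\le p}/A_{\le p-1}$. This
algebra is free on the same symbols as $A$. The maps $\ell_p$ define a
homomorphism $\ell\colon\bar A\to A'$ with $\ell D=D'\ell$, given by
$$
a_k\mapsto a'_{k-1},\qquad b^j_k\mapsto{b'}^j_{k-1},\qquad
f_k\mapsto f'_{k-1}\ \ (k\ge3),\qquad f_2\mapsto f'_2+\tau ,
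$$
where $a_0'=1$. Say that an element of $\bar A_p$ of degree $e+2p$ has
\emph{type} $(p,e)$.

\smallskip
\emph{The image and kernel of $\ell$.}
Put $t=a_1f_2-f_3\in\bar A_1$, so that $\ell(t)=\tau$. Let $\tau_0\in\bar A_2$
be the form $\tau$ written in the $b^j_2$. Let $P^k$, $0\le k\le g$, be the
primitive $k$-forms in the $b_2^j$. The Lefschetz decomposition gives
$$
A'=\bigoplus\ell(f_2^s\,t^jP^k\mu),
$$
where $s\ge0$, $0\le j\le g-k$, and $\mu$ runs over the monomials in the
generators other than $a_1,b_2^j,f_2,f_3$. Each factor of $\mu$ has image of
degree at least $2$. So if $f_2^st^jP^k\mu$ has type $(p',e)$, then
$p'\le(e+k)/2\le(e+g)/2$, whence $p'\le p$. Multiplying by powers of $a_1$, we
find $\bar\gamma$ of type $(p,e)$ with $\ell(\bar\gamma)=\xi$.

Let $I\subset\bar A$ be the ideal generated by $\tau_0-a_1t$ and the spaces
$t^{g-k+1}P^k$. It is killed by $\ell$, and $\bar A/I$ is spanned by the
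spaces $a_1^if_2^st^jP^k\mu$ with $j\le g-k$. So the kernel of $\ell$ on
$\bar A_p$ is $I\cap\bar A_p$. The generators of $I$ are killed by $D$. Their
types are $(2,2)$ and $(g+1,2g+2-k)$, so each has a type $(p_i,e_i)$ with
$2p_i\le e_i+g$.

\smallskip
\emph{Making $\bar\gamma$ semi-invariant.}
As a module for $D$,
$$
\bar A_{p'}=\Q[f_2]\otimes
\Sym^{p'}(V_r\oplus V_{r-1}^{\oplus2g}\oplus V_{r-2}).
$$
A monomial of type $(p',e')$ has weight at least $rp'-e'$, so it lies in the
image of $D$ if $2p'>e'$. Since $D'\xi=0$, the element $D\bar\gamma$ is a
combination of the generators of $I$, with coefficients of types
$(p-p_i,e-2-e_i)$. These coefficients lie in the image of $D$, because
$$
2(p-p_i)\ge e-1-e_i .
$$
So after changing $\bar\gamma$ by an element of $I$ we have $D\bar\gamma=0$.

\smallskip
\emph{Lifting to $A$.}
Lift $\bar\gamma$ to $\gamma\in A_{\le p}$. Then $D\gamma$ lies in
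$A_{\le p-1}$ and has degree $e+2p-2$. Filter $A_{\le p-1}$ by powers of
$f_2$. As modules for $D$ the quotients are
$$
f_2^s\otimes\Sym^{p-1}(V_n\oplus V_{n-2}^{\oplus2g}\oplus V_{n-3}),
$$
where $V_n$ has basis $1,a_1,\dots,a_n$. The weight of a basis vector is $n$
minus its degree in the first summand, and $n+1$ minus its degree in the
others. So a monomial of degree $e+2p-2$, with $j$ factors from the last two
summands, has weight
$$
(n-4)(p-1)+(2p-2-e)+2s+j .
$$

If $e$ is odd, then $2p-2-e\ge-1$ and some $b_k^j$ occurs. The weight is
nonnegative, and it can vanish only if $n=4$ and the monomial lies in
$\Sym^{p-2}V_4\otimes V_2^{\oplus2g}$. This module has no invariants. Indeed
the covariants of a binary quartic are generated in orders $0,0,4,4,6$
\cite{GY}, so there is none of order $2$. If $e$ is even, the weight is again
nonnegative, and it can vanish only on $\Sym^{p-1}V_n$.

Hence $D\gamma=D\gamma'+h$, where $\gamma',h\in A_{\le p-1}$, and $h$ is a
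polynomial in the $a_k$ with $Dh=0$. Then $\gamma-\gamma'-a_1h/n$ lies in
$\ker D$. This proves (a), with $\xi_2=\ell_{p-1}(h)/n$.

The algebra $A$ is the direct sum of $\Q[a_1,\dots,a_n]$ and the ideal
generated by the other generators, and similarly for $A'$. The maps $D$, $D'$
and $\rho$ respect these decompositions. Projecting (a) to the ideal gives
(b).\qed

\section{Hodge Theory}\label{s:hodge}

In this section $L=\cO_X$.

\subsection{Vanishing of the obstruction}\label{ss:lefschetz}

\begin{prop}\label{prop:middle}
For $i<\imath$, the map $H^i(\hM)\to H^i(\fU)$ is surjective.
\end{prop}

\begin{proof}
Let $u\in H^i(\fU)$. By Lemma \ref{lem:onto} its boundary is $\pi_*\phi$, where
$\phi$ has degree $\delta=i+1-2c\le2c-g-1$. Suppose that $\phi\ne0$, and write
$$
\phi=\phi_0z^t+(\text{lower powers of }z),\qquad 0\le t<c,\qquad
0\ne\phi_0\in H^e(B),
$$
where $e=\delta-2t$. Put $p=c-1-t$. Then
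$$
2p=2c-2-\delta+e\ge e+g-1,\qquad e\le\epsilon,\qquad e\le2c-3 .
$$
By \eqref{eq:IH} we may regard $\phi_0$ as an element of
$H=IH^e(J\times\cN)$.

Evaluate $A'$ on the family $E=G\otimes M^{-1}$. This identifies
$\ker D'\cong A'/(a_1')$ with $H^*(J)\otimes\bF_r$, whose degree $e$ part maps
onto $H$ by Lemma \ref{lem:small}. Let $\bar U_j\subset H$ be the image of the
degree $e$ part of $U_j$. For $\gamma\in\ker D$, the class $\pi^*\gamma$ is
the value of $\rho(\gamma)$.

Let $\alpha=f_2(G)$ be the ample class on $\cN$, and put $\vartheta=rn\theta$.
Since $c_1(M)^2=-2\theta\otimes\omega$, the classes $\tau$ and $f_2'$ evaluate
to $2r^2\theta$ and $\alpha-r(r-1)\theta$. So $\pi^*f_2$ is the ample class
$\Theta=\alpha+\vartheta$. The element
$$
w=\tfrac12\bigl(nf_3-(n-2)a_1f_2\bigr)\in A_{\le1}\cap\ker D
$$
has leading coefficient $\Theta'=\alpha-(r-1)\vartheta$.

Put $h=\nu+g-e$. Using the intersection pairing on $IH^*(J\times\cN)$, define
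two functionals on $H$ by
$$
Q(\xi)=\langle\phi_0,\Theta^h\xi\rangle,\qquad
Q'(\xi)=\langle\phi_0,\Theta'\Theta^{h-1}\xi\rangle .
$$
By hard Lefschetz for intersection cohomology \cite{BBD}, $Q\ne0$. We will
contradict this.

Let $\gamma\in A_{\le p}\cap\ker D$ have degree $e+2p$ and leading coefficient
$\xi$. Integrating over the fibres $\bP^{c-1}$ gives
$$
\int_{\bP_Y}\phi\cdot\pi^*(f_2^{\epsilon-e}\gamma)
=\int_{B_Y}\phi_0\,\Theta^{\epsilon-e}\xi .
$$
The right side is a nonzero constant times $Q(\xi)$, because $B_Y$ is a small
resolution of a general linear section of $J\times\cN$. So Proposition
\ref{prop:residue} shows that $Q(\bar U_p)=0$. If $e$ is odd, then
$\bar U_p=H$ by Proposition \ref{prop:lead}(b), and we are done.

Let $e$ be even. Then $e<\epsilon$, and the same argument with the classes
$wf_2^{\epsilon-e-1}\gamma$, $\gamma\in A_{\le p-1}\cap\ker D$, gives
$Q'(\bar U_{p-1})=0$. By Proposition \ref{prop:lead}(a), it remains to show
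that $Q(\xi)=0$ for $\xi\in\bar U_{p-1}\cap IH^e(\cN)$. Note that
\begin{equation}\label{eq:nonzero}
\nu-e-(r-1)g\ge(r^2-3r+1)(g-1)+3-r\ge(r-2)^2>0 .
\end{equation}

Let $K\subset IH^*(J\times\cN)$ be the $\Q[\alpha,\vartheta]$-submodule
generated by the primitive classes of $IH^*(\cN)$ of degree less than $e$. It
is stable under the Lefschetz $\mathfrak{sl}_2$ of each factor, so hard
Lefschetz for $\Theta$ holds on $K$. In particular
$\Theta'\Theta^{h-1}K^e\subset\Theta^hK^e$. Every element of $K^e$ is a sum of
multiples of $\alpha$ and $\vartheta$, so $K^e\subset\bar U_p$ by Proposition
\ref{prop:lead}(b). Therefore both $Q$ and $Q'$ vanish on $K^e$.

Modulo $K^e$, the class $\xi$ equals its primitive part
$\xi_0\in IH^e(\cN)$. Since $\alpha^{\nu-e+1}\xi_0=0$ and $\vartheta^{g+1}=0$,
the binomial theorem gives
$$
\alpha\,\Theta^{h-1}\xi_0=\frac{\nu-e}{h}\,\Theta^h\xi_0,\qquad
\vartheta\,\Theta^{h-1}\xi_0=\frac gh\,\Theta^h\xi_0 .
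$$
Hence $0=h\,Q'(\xi)=(\nu-e-(r-1)g)\,Q(\xi)$, and $Q(\xi)=0$ by
\eqref{eq:nonzero}. This contradiction shows that $\phi=0$, so $u$ extends to
$\hM$.
\end{proof}

\subsection{Classes of higher weight}\label{ss:impure}
Here we allow $n\ge3$. Let $\fF^+$ and $\fF^-$ be the stacks of semistable
bundles $F$ with a subobject, respectively a quotient, $M$ of rank one. By (C)
they are smooth of dimension $\dim\fM-c$, with proper maps $\pi^\pm$ to $\fM$.
Let $\cP$ be the Poincar\'e bundle on $X\times J$, trivialized at a point of
$X$. Define Laurent series in $x^{-1}$, with coefficients in
$H^*(J\times\fM)$, by
\begin{align*}
\zeta^+&=\sum_j(-1)^jc_j(-\RHom(\cP,F))\,x^{n(g-1)-j},\\
\zeta^-&=\sum_jc_j(-\RHom(F,\cP))\,x^{n(g-1)-j}.
\end{align*}
These make sense for any family $F$ and are multiplicative in exact sequences.

Represent $\RHom(\cP,F)$ by a map of vector bundles $K^0\to K^1$. Then $\fF^+$
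is the zero locus of $\cO(-1)\to K^1$ on $\bP(K^0)$, and it has the expected
dimension. The same holds for $\fF^-$ and $\RHom(F,\cP)$. Let a polynomial
$\phi\in H^*(J\times\fM)[x]$ stand for the class on $\fF^\pm$ obtained by
taking $x$ to be the first Chern class of $M$ at the chosen point of $X$. The
projective bundle formula gives
\begin{equation}\label{eq:push}
\pi^\pm_*\phi=\int_J\Res\,\phi\,\zeta^\pm ,
\end{equation}
up to a sign independent of $\phi$. Here $\Res$ is the coefficient of
$x^{-1}$.

Choose a basis $u_a,v_a$ $(1\le a\le g)$ of $H^1(J)$ with
$\theta=\sum u_av_a$. For $1\le k\le g$ put
$$
\nabla=\frac{\partial}{\partial u_1}\cdots\frac{\partial}{\partial u_k},
\qquad \cD=\Bigl(\frac{\partial}{\partial x}\Bigr)^{g-1}\nabla .
$$

\begin{lem}\label{lem:poly}
The series $\int_J\zeta^+\,\cD\zeta^-$ is a polynomial in $x$.
\end{lem}

\begin{proof}
This is a set of identities in $\bF_n$. They can be tested on sums of $n$
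families of line bundles, with first Chern classes $x_j+\psi_j+d_j\omega$
adding up to zero, where $\psi_j$ is the component along $H^1(X)$ and the
degrees $d_j$ are otherwise arbitrary. Indeed, up to constants, the K\"unneth
components of $\ch_m$ are $\sum x_j^m$, $\sum x_j^{m-1}\psi_j$, and
$\sum d_jx_j^{m-1}$ plus a term independent of the $d_j$. By the Vandermonde
determinant, for $2\le m\le n$ these satisfy no relation that holds for all
$d_j$.

For such a sum, Grothendieck--Riemann--Roch gives
\begin{equation}\label{eq:roots}
\zeta^\pm=\prod_j(x-x_j)^{g-1\mp d_j}
\exp\Bigl(\mp\frac{\theta_j}{x-x_j}\Bigr),\qquad
\theta_j=\sum_a(u_a-u_{aj})(v_a-v_{aj}),
\end{equation}
where $u_{aj},v_{aj}$ are the coordinates of $\psi_j$. Hence
\begin{equation}\label{eq:nabla}
\nabla\zeta^-=\pm\zeta^-\prod_{a\le k}\sum_j\frac{v_a-v_{aj}}{x-x_j}.
\end{equation}
Our series is thus a rational function of $x$, and we must show that it has no
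pole at $x=x_1$. Put $t=x-x_1$. The operation $\int_J$ extracts the
coefficient of $\prod u_av_a$ and is invariant under translation of these odd
variables, so we may assume $u_{a1}=v_{a1}=0$.

Give $t$ and the $v_a$ order $1$, and the $u_a$ order $0$. Every term of
$\zeta^+\cD\zeta^-$ has order at least $g-1$. Terms of order at least $g$
contribute no pole after integration. The part of order $g-1$ is obtained by
setting $t=v_a=0$, before differentiating in $x$, in all the factors of
\eqref{eq:roots} and summands of \eqref{eq:nabla} with $j>1$. In this part the
exponentials cancel, and each of the $g-1$ derivatives brings down at most one
factor $\theta$. So this part has degree at most $g-1$ in the $u_a$, and its
integral is zero.
\end{proof}

\begin{prop}\label{prop:impure}
Let $1\le k\le g$ and $0\le s\le2(n-2)(g-1)-2$, and put $i=4c-k-1+2s$. Then
$\Gr^W_{i+1}H^i(\cS^s)$ contains $P^k(J)(k-2c-s)$.
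\end{prop}

\begin{proof}
Write $[\ ]_+$ for the polynomial part of a series and $[\ ]_-$ for the rest.
Put $\phi^+=[\cD\zeta^-]_+$ on $\fF^+$ and $\phi^-=[\cD\zeta^+]_+$ on $\fF^-$.
Both classes have degree $2c-k$. Integration by parts gives
$$
\int_J\Res\,[\cD\zeta^+]_+\,\zeta^-
=\pm\int_J\Res\,[\zeta^+]_+\,\cD\zeta^-
=\pm\int_J\Res\,\zeta^+\,[\cD\zeta^-]_- .
$$
Let $Z=\fM\sm\cS^s$. By \eqref{eq:push} and Lemma \ref{lem:poly}, for the
appropriate sign the class
$$
\beta=f_2^s\,(\pi^+_*\phi^+\pm\pi^-_*\phi^-)\in H^{i+1}_Z(\fM)
$$
maps to zero in $H^{i+1}(\fM)$. So it is the boundary of a class in
$H^i(\cS^s)$.

To see that $\beta\ne0$, restrict to the open subset $\bP_{1,r}$ of $Z$. It
misses the image of $\pi^-$, so there $\beta$ corresponds under the Thom
isomorphism to $f_2^s\phi^+$. We compute this class on the family
\eqref{eq:univ} over $J\times\cN^s$. This is allowed because $\phi^+$ is
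unchanged when $F$ and its subobject are twisted by the same line bundle on
the base. By \eqref{eq:roots}, the $u_a$-derivatives of the factor of
$\zeta^-$ belonging to the subobject vanish when $\cP$ is set equal to that
subobject. So $\nabla\zeta^-(F)$ becomes $(x-z)^{g-1}\nabla\zeta^-(E)$. Since
$E$ is stable, $\zeta^-(E)$ is a monic polynomial of degree $c$. Using
\eqref{eq:nabla}, we get
\begin{equation}\label{eq:lead}
\phi^+=\pm(g-1)!\,(rn)^k\,v_1\cdots v_k\,z^{c-k}+(\text{lower powers of }z),
\end{equation}
with $0\le c-k<c$. The leading coefficient of $f_2^s\phi^+$ therefore has a
K\"unneth component proportional to $v_1\cdots v_k\otimes\alpha^s$. By (C),
$\cN\sm\cN^s$ has codimension $2(n-2)(g-1)-1>s$. So $\cN^s$ contains a
projective subvariety of dimension $s$, and $\alpha^s\ne0$ on $\cN^s$.

The operator $\nabla$ is contraction with an element of $\Lambda^kH_1(J)$, and
the definition of $\beta$ is linear in that element. The coefficients of
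$\zeta^\pm$ are Chern classes, so we obtain a morphism of mixed Hodge
structures
$$
\Lambda^kH_1(J)(-2c-s)\longrightarrow H^{i+1}_Z(\fM).
$$
The primitive part $P^k(J)(k)$ of $\Lambda^kH_1(J)$ is spanned by isotropic
decomposable elements, that is, by the operators $\nabla$ for the various
bases. So its image consists of boundaries. By \eqref{eq:lead} it maps
injectively, since $\nabla\mapsto v_1\cdots v_k$ is induced by the isomorphism
$H_1(J)\to H^1(J)$ given by $\theta$. Finally, the group of boundaries is the
quotient of $H^i(\cS^s)$ by the image of $H^i(\fM)$, which has weight $i$.
\end{proof}

\section{Main Theorems}\label{s:main}

\subsection{First main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $i<\imath$. By Corollary \ref{cor:first}, every class in $H^i(\cS^s)$
extends to $\fU$. If $n\nmid d$, then $\fU=\fM^\circ$, and the class extends
to $\fM$ by Lemma \ref{lem:codim}. If $L=\cO_X$, it extends to $\hM$ by
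Proposition \ref{prop:middle}, and then to $\fM$ by Proposition
\ref{prop:quot}. By (B), the morphism of mixed Hodge structures
$\bF^i_n\to H^i(\cS^s)$ is therefore surjective, and its source is pure of
weight $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By (B), assertion (a) holds for $\bF_n^i$. This Hodge structure is
polarizable, hence semisimple, so (a) holds for its quotient $H^i(\cS^s)$.

For (b), let $i\le2c$. If $n\nmid d$, then $H^i(\cS^s)=\bF_n^i$ by (B). Let
$L=\cO_X$ and $Z=\fM\sm\cS^s$. Since $2c<\imath$, Theorem \ref{thm:main1} and
(B) give an exact sequence
$$
0\to H^i_Z(\fM)\to\bF^i_n\to H^i(\cS^s)\to0 .
$$
By (C), $Z$ has codimension $c$, and exactly two of its components have this
codimension, namely the closures of $\bP_{1,r}$ and $\bP_{r,1}$. So the first
term vanishes for $i<2c$ and has dimension $2$ for $i=2c$.
\end{proof}

\subsection{Second main theorem}

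\begin{proof}[Proof of Theorem \ref{thm:main2}]
We may assume that $L=\cO_X$. Proposition \ref{prop:impure} with $k=g$ and
$s=0$ gives
$$
P^g(J)(g-2c)\subset\Gr^W_{\imath+1}H^{\imath}(\cS^s).
$$
As $k$ and $s$ vary, the degree $4c-k-1+2s$ takes every value from $\imath$ to
$(8n-12)(g-1)-6$, because $g\ge2$. Since $P^k(J)\ne0$ for $k\le g$, none of
these cohomology groups is pure.
\end{proof}

\end{document}
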